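\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage[scale={0.8,0.9},centering,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colon]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KLD}{\mathrm{KLD}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Penalized complexity priors for variance partitioning beyond Gaussian effects}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In variance partitioning models, the share $\gamma$ of variance due to a space-time interaction is given a penalized complexity prior built on the distance $\sqrt\gamma$ from the additive model. This distance has so far been derived for Gaussian effects. We determine what replaces it in general. Under two mild conditions, a distance exists if and only if one explicit function of the interaction is regularly varying, and it then equals $\gamma^{p/4}$. Gaussian tails give $p=2$, exponential tails give $p=1$, and a multivariate Student interaction gives a constant distance. Power laws can fail when the conditions are dropped. For Gaussian main effects and any interaction with finite variance, we show that the squared distance must be a power of $\gamma$ times a nondecreasing concave function, and that this description is sharp up to pointwise limits. For Gaussian effects we also find the limit of the priors themselves, with the exact rate of convergence. For three of the four usual interaction types, that limit has an atom at $\gamma=1$.
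\end{abstract}

{\footnotesize\textsc{Keywords:} intrinsic Markov random fields; Kullback-Leibler divergence; non-Gaussian random effects; penalized complexity prior; regular variation}

\section{Introduction}

Spatio-temporal disease mapping describes risk through a temporal effect, a spatial effect and their interaction \citep{held}. The precision parameters of these terms are difficult to reason about, whereas an epidemiologist may well have a view on the fraction of the variation that the interaction explains. This motivates the variance partitioning (VP) model of \citet{fvr}, in which that fraction is a parameter $\gamma$. Their main result concerns the penalized complexity (PC) prior \citep{simpson} that shrinks $\gamma$ towards zero. For intrinsic Gaussian Markov random fields (IGMRFs) and the four interaction types of \citet{held}, they find the distance from the base model to be $d(\gamma)\simeq\sqrt\gamma$, and they place a truncated exponential distribution on it.

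The most general version of this result that we know is Theorem 1 of \citet{fuglstad}. It gives the same prior for any two Gaussian effects when the covariance matrix of the base effect is singular and the sum of the two is not. \citet{ferrari} establish the formula for species distribution models under a rank condition. All three works assume Gaussian effects and compute the Kullback-Leibler divergence (KLD) from covariance matrices.

Non-Gaussian effects are, however, a standard way of allowing for outlying areas and abrupt changes. Absolute-value potentials go back to \citet{bym}, and scale mixtures are used for instance by \citet{michal}. \citet{cabral} derive PC priors for the shape parameters of non-Gaussian fields, but not for variance proportions. A further difficulty is that the KLD to the additive model is infinite, so that $d$ is defined by a renormalised limit. \citet{bolin} point out that such limits are hard to interpret and propose a Wasserstein distance instead. They also observe that the two approaches happen to agree for the scale of a Gaussian effect.

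In this paper we remove the Gaussian assumption. Result~\ref{res1} gives a necessary and sufficient condition for the distance to exist and identifies it as $\gamma^{p/4}$. Result~\ref{res2} reads $p$ off the tails of the interaction, and characterises the Gaussian scale mixtures for which $\sqrt\gamma$ is correct. It is natural to expect that the distance is always a power of $\gamma$, but this is false. Result~\ref{res3} describes what can occur for an arbitrary interaction, and Result~\ref{res4} does so for arbitrary main effects; the latter also explains the agreement noticed by \citet{bolin}. Finally, Result~\ref{res5} sharpens the Gaussian result from a limit of distances to a limit of priors.

Section 2 introduces the model and the definition of the distance. The results are stated in Section 3 and applied in Section 4. Section 5 discusses their scope, and all proofs are in Appendix A.

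\section{Spatio-temporal disease mapping}

Suppose that counts are observed at $n_1$ times in $n_2$ areas, and let $n=n_1n_2$. The linear predictor of the VP model is $\alpha\bm 1+\tau^{-1/2}\eta_\gamma$, where
\begin{equation}\label{eq:model}
\eta_\gamma=\sqrt{1-\gamma}\,X+\sqrt\gamma\,Y,\qquad 0<\gamma<1.
\end{equation}
Here $X$ is the sum of the main effects and $Y$ is the interaction. They are independent random vectors in $\R^n$. As in \citet{fvr}, all parameters other than $\gamma$ are held fixed. The KLD is invariant under invertible affine maps, so $\alpha$ and $\tau$ play no role.

\subsection{Modelling main effects and interactions}

Let $V$ be the linear subspace in which $X$ takes its values, and let $r=\dim V$. Write
\[
Y=U+Z,\qquad U\in V,\quad Z\in V^\perp .
\]
We call $Z$ the \emph{pure interaction}, since it is the part of $Y$ that main effects cannot reproduce. Except in Result~\ref{res4}, we assume that $r\ge1$ and $\PP(Z\ne0)>0$. We let $W$ be the linear span of the support of $Y$ and put $m=\dim(V+W)-\dim V\ge1$.

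In the Gaussian VP model each IGMRF is restricted to the range of its structure matrix, so that its covariance is the generalized inverse. Let $E_1$ and $E_2$ be the ranges of the temporal and spatial structure matrices, with dimensions $m_1,m_2\geq1$. Both are orthogonal to the constants, and $V=(\bm1\otimes E_1)\oplus(E_2\otimes\bm1)$. Table~\ref{tab} lists the four interaction types. If unstructured main effects are added, the only entry that changes is $m$ for type I, which becomes $(n_1-1)(n_2-1)$.

\begin{table}[h]
\small\centering
\caption{The subspaces associated with the four interaction types.}\label{tab}
\begin{tabular}{cllll}
\hline
type & $W$ & $V\cap W$ & $m$ & $V\subseteq W$\\
\hline
I & $\R^{n_2}\otimes\R^{n_1}$ & $V$ & $n_1n_2-m_1-m_2$ & yes\\
II & $\R^{n_2}\otimes E_1$ & $\bm1\otimes E_1$ & $(n_2-1)m_1$ & no\\
III & $E_2\otimes\R^{n_1}$ & $E_2\otimes\bm1$ & $m_2(n_1-1)$ & no\\
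IV & $E_2\otimes E_1$ & $\{0\}$ & $m_1m_2$ & no\\
\hline
\end{tabular}
\end{table}

Many non-Gaussian effects are covered by the following notion.

\begin{definition}[Tail exponent]
A density $e^{-g}$ on a subspace has tail exponent $p>0$ if $g$ is bounded on bounded sets and $g(x)=H(x)+o(|x|^p)$ as $|x|\to\infty$. Here $H$ is continuous, positive away from the origin, and satisfies $H(\lambda x)=\lambda^pH(x)$ for $\lambda\ge0$.
\end{definition}

A measurable function $k$, positive and finite for large $t$, is \emph{regularly varying} with index $p$ if $k(\lambda t)/k(t)\to\lambda^p$ as $t\to\infty$ for every $\lambda>0$. It is \emph{slowly varying} if $p=0$.

\subsection{Priors with a singular base model}

Let $\mu_\gamma$ be the law of $\eta_\gamma$. A PC prior is an exponential distribution on the distance $\sqrt{2\KLD}$ from the base model, truncated if that distance is bounded. Since $\KLD(\mu_\gamma\|\mu_0)=\infty$, the base model is moved to $\gamma=\eps$, and one studies
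\[
K_\eps(\gamma)=\KLD(\mu_\gamma\|\mu_\eps)\qquad\text{as }\eps\to0 .
\]
The next definition follows Appendix A.1 of \citet{simpson} and Principle 5 of \citet{bolin}.

\begin{definition}[Distance from the base model]
A function $d:(0,1)\to(0,\infty)$ is the distance from the base model if there are constants $c_\eps>0$ such that $K_\eps(\gamma)/c_\eps\to d(\gamma)^2$ for every $\gamma\in(0,1)$.
\end{definition}

If $d$ exists, it is unique up to a constant factor, which we ignore. The prior of \citet{fvr} corresponds to $d(\gamma)=\sqrt\gamma$ and has density
\begin{equation}\label{eq:gauss}
\pi(\gamma)=\frac{\theta\exp(-\theta\sqrt\gamma)}{2\sqrt\gamma\,(1-e^{-\theta})},\qquad 0<\gamma<1,\quad\theta>0 .
\end{equation}

\section{Partitioning the variance between non-Gaussian effects}

\subsection{A penalized complexity prior for $\gamma$}

We begin with one condition on the main effects and one on the interaction.

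\begin{itemize}
\item[(M)] $X$ has a bounded density $f_X$ on $V$. For some $q>0$ and $C<\infty$, we have $-\log f_X(x)\le C(1+|x|^q)$ on $V$ and $\E|X|^q+\E|Y|^q<\infty$.
\item[(I)] There are $C<\infty$ and $c>0$ such that $\PP\{|U|\le C(1+|Z|)\mid Z\}\ge c$ almost surely.
\end{itemize}

If $Y$ has finite variance, (M) holds for Gaussian and Laplace main effects, and for Student main effects with finite variance. If $V\cap W=\{0\}$, as for type IV, then $U$ is a linear function of $Z$ and (I) holds for every law of $Y$. Define
\[
k(t)=\KLD(\text{law of }tZ\,\|\,\text{law of }Z)\in[0,\infty],\qquad t>0 .
\]

\begin{result}\label{res1}
Assume model \eqref{eq:model} with (M) and (I).
\begin{enumerate}
\item There is a constant $C$ such that, for all $0<\eps\le1/2$ and $0<\gamma<1$,
\[
k\big(\sqrt{\gamma/\eps}\big)\le K_\eps(\gamma)\le k\big(\sqrt{\gamma/\eps}\big)+C+\frac r2\log\frac1{1-\gamma}.
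\]
\item The distance from the base model exists if and only if $k$ is regularly varying. Its index $p$ is then nonnegative, and
\[
d(\gamma)=\gamma^{p/4}.
\]
\item If $p>0$, the PC prior based on $d$ is
\begin{equation}\label{eq:prior}
\pi_p(\gamma)=\frac{p\,\theta\,\gamma^{p/4-1}\exp(-\theta\gamma^{p/4})}{4(1-e^{-\theta})},\qquad 0<\gamma<1,\quad\theta>0 .
\end{equation}
In particular, the PC prior is \eqref{eq:gauss} if and only if $k(t)/t^2$ is slowly varying. If $p=0$, the distance is constant and defines no prior.
\end{enumerate}
The proof is in Appendix \ref{app:1}.
\end{result}

The prior therefore depends on the model through the single number $p$, which is determined by the pure interaction. To scale it by a statement $\PP(\gamma<\gamma^*)=a$, one solves
\[
\frac{1-\exp\{-\theta(\gamma^*)^{p/4}\}}{1-e^{-\theta}}=a,\qquad (\gamma^*)^{p/4}<a<1 .
\]
The next result computes $p$.

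\begin{result}\label{res2}
Assume model \eqref{eq:model}.
\begin{enumerate}
\item If $Y$ has a density on $W$ with tail exponent $p$, then (I) holds and $k(t)/t^p$ has a finite positive limit. Hence $d(\gamma)=\gamma^{p/4}$ under (M).
\item Let $X$ be centred Gaussian and $Y=\sqrt S\,G$, where $G$ is centred Gaussian, and $S>0$ is independent of $G$ with $\E S+\E|\log S|<\infty$. Condition (I) is not assumed. Put $w=\dim W$ and
\[
\Psi(x)=-\log\E\big[S^{-w/2}e^{-x/(2S)}\big],\qquad x>0 .
\]
If the distance exists, it is a power of $\gamma$. It exists and equals $\sqrt\gamma$ if and only if $\Psi(x)/x$ is slowly varying.
\end{enumerate}
The proof is in Appendices \ref{app:2a} and \ref{app:2b}.
\end{result}

Up to an additive constant, $\Psi(x)$ is minus the log density of $Y$ at squared Mahalanobis norm $x$. The criterion in part 2 thus asks for Gaussian tails, up to a slowly varying factor in the exponent.

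\subsection{Removing the conditions}

Neither (I) nor (M) can simply be omitted from Result~\ref{res1}. We first drop (I). Let $\kappa_z$ be a regular conditional distribution of $U$ given $Z=z$. If $X$ has tail exponent $q$, with homogeneous part $H_X$, define for $s\ge0$
\begin{equation}\label{eq:F}
\Lambda(z,s)=-\log\int e^{-sH_X(-u)}\kappa_z(du),\qquad F(t,s)=k(t)+\E\Lambda(tZ,s).
\end{equation}

\begin{result}\label{res3}
Let $X$ have a density with tail exponent $q$ on $V\neq\R^n$; Gaussian main effects have $q=2$. Let $Y$ be any interaction with $\E|Y|^q<\infty$.
\begin{enumerate}
\item For each $\gamma$ and all small $\eps$, the quantities $K_\eps(\gamma)$ and $F(\sqrt{\gamma/\eps},\eps^{q/2})$ are both finite or both infinite. Their ratio tends to $1$ as $\eps\to0$ through values where they are finite.
\item If the distance exists, then
\begin{equation}\label{eq:class}
d(\gamma)^2=\gamma^\rho B(\gamma^{q/2})
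\end{equation}
for some $\rho\ge0$ and some positive, nondecreasing, concave function $B$ on $(0,1)$.
\item Conversely, for the given $X$, every function of the form \eqref{eq:class} is a pointwise limit of squared distances generated by interactions with finite moments of all orders.
\end{enumerate}
The proof is in Appendix \ref{app:3}.
\end{result}

So, whatever the interaction, the distance is continuous and nondecreasing whenever it exists. By part 3, no restriction stronger than \eqref{eq:class} that is preserved under pointwise limits can hold for all interactions.

We next drop (M). The main effects may now be discrete, constrained or multiplicative.

\begin{result}\label{res4}
Let $Y$ have a density on $\R^n$ with tail exponent $p$ and homogeneous part $H$. Let $X$ be any random vector with $\E|X|^p<\infty$ and support $\mathcal S\ne\R^n$.
\begin{enumerate}
\item The distance exists, and
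\begin{equation}\label{eq:transport}
d(\gamma)^2=\lim_{\eps\to0}\eps^{p/2}K_\eps(\gamma)=\E\min_{x\in\mathcal S}H(\eta_\gamma-x).
\end{equation}
\item Suppose that $X$ has a density on a subspace $V\ne\R^n$. Then $d(\gamma)/\gamma^{p/4}$ has a finite positive limit as $\gamma\to0$, and $d$ is a power of $\gamma$ if and only if $\mathcal S=V$.
\end{enumerate}
The proof is in Appendix \ref{app:4}.
\end{result}

For Gaussian $Y$, the right side of \eqref{eq:transport} is half the expected squared Mahalanobis distance from $\eta_\gamma$ to $\mathcal S$. Hence $\sqrt2\,d(\gamma)$ is the Wasserstein-2 distance, in that metric, from $\mu_\gamma$ to the \emph{set} of all laws carried by $\mathcal S$. When $X=0$, this set consists of one Dirac measure, which accounts for the agreement observed by \citet{bolin}.

Result~\ref{res4} also applies to singular interactions. Let $X=X_1+X_2$ with independent terms, where $X_1\in W$ and $X_2$ satisfies (M) on a subspace that meets $W$ only at $0$. Then $K_\eps(\gamma)$ is the sum of the divergence for the pair $(X_1,Y)$ on $W$ and a term that stays bounded as $\eps\to0$. So the result holds with $(X_1,W)$ in place of $(X,\R^n)$. For type II, $X_1$ is the temporal effect, and for type III it is the spatial effect.

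\subsection{Convergence of the priors for Gaussian effects}

The prior \eqref{eq:gauss} is obtained by first taking the limit of the distances and then assigning a prior. One may instead assign the PC prior for each $\eps$ and then take the limit. For Gaussian effects, $d_\eps(\gamma)=\sqrt{2\eps K_\eps(\gamma)/m}$ is continuous and strictly increasing on $[\eps,1)$. Let $\Pi_\eps$ be the law on $[\eps,1)$ under which $d_\eps(\gamma)$ is exponential with rate $\theta$, truncated to the range of $d_\eps$. Let $\Pi$ have density \eqref{eq:gauss}.

\begin{result}\label{res5}
Let $X$ and $Y$ be centred Gaussian, with any covariance matrices such that $m\ge1$.
\begin{enumerate}
\item If $V\subseteq W$, as for type I, then
\begin{equation}\label{eq:tv}
\sup_A|\Pi_\eps(A)-\Pi(A)|=\frac{\theta\sqrt\eps}{1-e^{-\theta}}+O\big(\eps\log(1/\eps)\big).
\end{equation}
\item If $V\not\subseteq W$, as for types II, III and IV, then $\Pi_\eps$ converges weakly on $[0,1]$ to
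\[
(1-e^{-\theta})\,\Pi+e^{-\theta}\,\delta_1 .
\]
No choice of rates $\theta=\theta_\eps$ makes $\Pi$ the limit. However, \eqref{eq:tv} holds for $\Pi_\eps$ conditioned on $\gamma\le1-\eps$.
\end{enumerate}
The proof is in Appendix \ref{app:5}.
\end{result}

The leading term in \eqref{eq:tv} is the mass that $\Pi$ gives to $(0,\eps)$. The atom appears because, for types II--IV, the model $\gamma=1$ is itself singular. Then $d_\eps$ is unbounded for every $\eps$, and there is nothing to truncate.

\section{Examples}

\subsection{Robust Kronecker product interactions}

The structure matrix of each of the four types can be written as $\bm D^T\bm D$ with $\bm D=\bm D_2\otimes\bm D_1$. Here $\bm D_1$ is a difference matrix or the identity, and $\bm D_2$ is the edge incidence matrix of the map or the identity. Give $Y$ the density on $W$ proportional to
\[
\exp\Big\{-\sum_j\Phi\big((\bm Dy)_j\big)\Big\},
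\]
where $\Phi$ is continuous and $\Phi(u)\sim c_\pm|u|^p$ as $u\to\pm\infty$, with $c_\pm>0$. Since $\bm D$ is injective on $W$, this density has tail exponent $p$. Under (M), Result~\ref{res2} gives the prior \eqref{eq:prior}, for every type, map and random walk order.

The choice $\Phi(u)=u^2/2$ recovers the result of \citet{fvr}, and the main effects need no longer be Gaussian. Laplace, Huber, log-cosh and normal inverse Gaussian potentials all have $p=1$, so their distance is $\gamma^{1/4}$. The difference is substantial. With $\PP(\gamma<0.5)=0.99$, the prior for $p=2$ has $\theta\approx6.27$ and median about $0.012$. The prior for $p=1$ has $\theta\approx4.73$ and median about $0.0004$.

In the Gaussian case, \citet{fvr} suggest the default $\PP(\gamma<0.95)=0.99$, which gives $\theta\approx1.67$. For types II--IV, the atom in Result~\ref{res5} then has mass about $0.19$. Using \eqref{eq:gauss} amounts to conditioning this atom away.

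\subsection{Scale mixtures}

Consider the setting of Result~\ref{res2}, part 2. If $S$ is bounded, $\Psi(x)/x$ tends to $1/(2\,\mathrm{ess\,sup}\,S)$, so \eqref{eq:gauss} remains the PC prior.

Suppose instead that $\PP(S>s)\ge\exp(-s^b)$ for some $b>0$ and all large $s$. Jensen's inequality gives $\E[S^{-w/2};S>s]\ge\PP(S>s)^{1+w/2}(\E S)^{-w/2}$. Therefore $\Psi(x)\le x/(2s)+(1+w/2)s^b+C$, and taking $s=x^{1/(b+1)}$ shows that $\Psi(x)=O(x^{b/(b+1)})$. So the distance is not $\sqrt\gamma$ for gamma, inverse Gaussian or log-normal mixing.

Now let $Y$ be multivariate Student with $\nu>2$ degrees of freedom. Given $Z$, the vector $U$ is Student with location linear in $Z$ and scale of order $1+|Z|$, so (I) holds. In coordinates where $Z$ is standard,
\[
k(t)=-m\log t+\frac{\nu+m}2\,\E\log\frac{\nu+t^2|Z|^2}{\nu+|Z|^2}=\nu\log t+O(1).
\]
Hence $p=0$, and the construction yields no prior for $\gamma$.

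\subsection{Distances that are not powers}

Let $n=2$, $X=(\xi,0)$ and $Y=(\zeta^2-1,\zeta)$, with $\xi$ and $\zeta$ independent standard normal. The main effect and the pure interaction are both Gaussian, but (I) fails. Here
\[
F(t,\eps)=\tfrac12(t^2-1-2\log t)+\tfrac\eps2(3t^4-2t^2+1),
\]
so Result~\ref{res3} gives $d(\gamma)^2=\gamma+3\gamma^2$.

For a failure of (M), take the Gaussian VP model of type I or II and condition the temporal effect to be increasing. Its support is a proper cone in its span. By Result~\ref{res4}, the distance behaves like $\sqrt\gamma$ near zero but is not a power of $\gamma$.

\section{Discussion}

The distance $\sqrt\gamma$ does not depend on the map or on the structure matrices, and under (M) it does not depend on the law of the main effects. It does depend on the tails of the interaction. When a Gaussian interaction is replaced by one with tail exponent $p$, the PC construction gives \eqref{eq:prior}, which is as easy to elicit and evaluate as \eqref{eq:gauss}. For a multivariate Student interaction the construction degenerates, and an alternative such as that of \citet{bolin} is needed.

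Our results have limits. Result~\ref{res3} identifies the attainable distances only up to pointwise limits. Results~\ref{res3} and \ref{res4} each leave one of the two effects essentially unrestricted, and we have no classification when both are. Result~\ref{res5} is restricted to Gaussian effects. Finally, we have studied the prior only, and make no claim about posterior performance.

\appendix
\section{Proofs}

Throughout, $t=\sqrt{\gamma/\eps}$, and $C$ and $c$ are positive constants that may change from line to line. We use three standard properties of the KLD: the data processing inequality, joint lower semicontinuity under weak convergence, and the chain rule \citep{dupuis}. The chain rule states that the KLD between two joint laws is the KLD between their first marginals plus the expected KLD between the conditional laws. Lower semicontinuity makes $k(t)$ and $K_\eps(\gamma)$ measurable in their arguments.

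We also use Karamata's characterisation theorem \citep[Theorem 1.4.1]{bgt}. It states that if $k$ is positive and measurable, and $k(\lambda t)/k(t)$ has a finite positive limit for every $\lambda>0$, then that limit is $\lambda^p$ for some real $p$.

\subsection{Proof of Result \ref{res1}}\label{app:1}

The first step uses only (M). The components of $\eta_\gamma$ in $V$ and $V^\perp$ are $\xi_\gamma=\sqrt{1-\gamma}X+\sqrt\gamma U$ and $\sqrt\gamma Z$. Given $\sqrt\gamma Z=z$, the density of $\xi_\gamma$ is
\begin{equation}\label{eq:cond}
f_\gamma(v\mid z)=(1-\gamma)^{-r/2}\int f_X\Big(\frac{v-\sqrt\gamma\,u}{\sqrt{1-\gamma}}\Big)\kappa_{z/\sqrt\gamma}(du).
\end{equation}
The KLD between the laws of $\sqrt\gamma Z$ and $\sqrt\eps Z$ is $k(t)$, so $K_\eps(\gamma)\ge k(t)$. If $k(t)=\infty$, there is nothing more to prove. Otherwise the law of $tZ$ is absolutely continuous with respect to that of $Z$, so the version of $\kappa$ is immaterial, and the chain rule gives
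\begin{equation}\label{eq:chain}
K_\eps(\gamma)=k(t)+\E\log f_\gamma(\xi_\gamma\mid\sqrt\gamma Z)-\E\log f_\eps(\xi_\gamma\mid\sqrt\gamma Z).
\end{equation}
The middle term satisfies
\begin{equation}\label{eq:entropy}
-C\le\E\log f_\gamma(\xi_\gamma\mid\sqrt\gamma Z)\le C+\frac r2\log\frac1{1-\gamma}.
\end{equation}
The upper bound holds because $f_X$ is bounded. The lower bound holds because the KLD from $f_\gamma(\cdot\mid z)$ to the density proportional to $e^{-|v|^q}$ is nonnegative, and $\sup_\gamma\E|\xi_\gamma|^q<\infty$.

Now assume (I). Under $\kappa_{tZ}$, with probability at least $c$,
\[
\sqrt\eps\,|u|\le C(\sqrt\eps+\sqrt\gamma|Z|)\le C(1+|Z|).
\]
Restricting the integral for $f_\eps$ to this event and using (M), we get, for $\eps\le1/2$,
\[
-\log f_\eps(v\mid\sqrt\gamma Z)\le C(1+|v|^q+|Z|^q).
\]
Together with \eqref{eq:chain} and \eqref{eq:entropy}, this proves part 1.

Data processing applied to the event $\{|z|>\sqrt t\}$ gives
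\begin{equation}\label{eq:kinf}
k(t)\ge\PP(|Z|>t^{-1/2})\log\frac1{\PP(|Z|>t^{1/2})}-\log2\longrightarrow\infty\qquad(t\to\infty).
\end{equation}
So $K_\eps(\gamma)\sim k(\sqrt{\gamma/\eps})$ whenever these are finite. If $k$ is regularly varying with index $p$, we may take $c_\eps=k(\eps^{-1/2})$, and $d(\gamma)^2=\gamma^{p/2}$.

Conversely, suppose that $d$ exists. Then $k(t)$ is finite for large $t$. Given $\lambda>0$, choose $\gamma$ with $\gamma<1$ and $\lambda^2\gamma<1$. Then $k(\lambda t)/k(t)\to d(\lambda^2\gamma)^2/d(\gamma)^2$, so $k$ is regularly varying by Karamata's theorem. Its index is nonnegative by \eqref{eq:kinf}. This proves part 2.

Part 3 follows by giving $\gamma^{p/4}$ an exponential distribution truncated to $(0,1)$ and changing variables. \qed

\subsection{Proof of Result \ref{res2}, part 1}\label{app:2a}

Let $e^{-g}$ be the density of $Y$, with homogeneous part $H$, and let $P$ be the orthogonal projection on $V^\perp$. For $z\in PW$, the fibre $W_z=\{y\in W:Py=z\}$ is a translate of $V\cap W$. The density of $Z$ on the $m$-dimensional space $PW$ is $f_Z(z)=c\int_{W_z}e^{-g}$, where the integral is a point evaluation if $V\cap W=\{0\}$.

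Put $\bar H(z)=\min_{W_z}H$, which is homogeneous of degree $p$. There are $a,a'>0$ with $H(y)\ge a|y|^p$ and $a|z|^p\le\bar H(z)\le a'|z|^p$. For each $\delta\in(0,1/2)$,
\[
(1-\delta)H-C_\delta\le g\le(1+\delta)H+C_\delta .
\]
On $W_z$ we thus have $g\ge(1-2\delta)\bar H(z)+\delta H-C_\delta$. Since $\int_{W_z}e^{-\delta H}$ is bounded uniformly in $z$, it follows that $f_Z(z)\le C_\delta e^{-(1-2\delta)\bar H(z)}$.

By homogeneity and uniform continuity, $H(y+y')\le(1+\delta)H(y)+C_\delta$ whenever $|y'|\le1$. Integrating over the unit ball of $W_z$ centred at a minimiser of $H$ gives $f_Z(z)\ge c_\delta e^{-(1+\delta)^2\bar H(z)}$. Therefore
\[
|\log f_Z(z)+\bar H(z)|\le3\delta\bar H(z)+C_\delta .
\]
All moments of $Z$ are finite, and $\delta$ is arbitrary. Hence
\[
k(t)=\E\log f_Z(Z)-m\log t-\E\log f_Z(tZ)\sim t^p\,\E\bar H(Z).
\]

For (I), note that $g(y)\ge a|y|^p/2-C$. The integral of $e^{-g}$ over $\{y\in W_z:|y|>R(1+|z|)\}$ is then at most $C\exp\{-aR^p(1+|z|)^p/4\}$, while $f_Z(z)\ge c\exp(-2a'|z|^p)$. For large $R$, the conditional probability of this set is at most $1/2$ for every $z$. Since $|U|\le|Y|$, (I) follows. \qed

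\subsection{Proof of Result \ref{res3}}\label{app:3}

\textbf{Part 1.} Condition (M) holds. By H\"older's inequality, $\Lambda(z,\cdot)$ is concave; it is also nondecreasing and vanishes at $0$. So $F(t,\cdot)$ is nonnegative, nondecreasing and concave, and it is finite either for all $s>0$ or for none.

Write $f_X=e^{-g}$ and fix $\delta\in(0,1)$. For all small $\eps$ and all $v,v'\in V$,
\begin{equation}\label{eq:key}
\Big|g\Big(\frac{v-v'}{\sqrt{1-\eps}}\Big)-H_X(-v')\Big|\le\delta H_X(-v')+C_\delta(1+|v|^q).
\end{equation}
To see this, first let $|v'|>R|v|$. If $R$ is large and $\eps$ is small, the argument of $g$ differs from $-v'$ by an arbitrarily small fraction of $|v'|$. Then \eqref{eq:key} follows from the uniform continuity of $H_X$ near the unit sphere and the bound $|g(x)-H_X(x)|\le\delta'|x|^q+C_{\delta'}$, valid for every $\delta'>0$. If $|v'|\le R|v|$, both terms on the left are $O(1+|v|^q)$.

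Insert \eqref{eq:key} in \eqref{eq:cond}, with $v'=\sqrt\eps\,u$ and $s=\eps^{q/2}$. This gives
\[
\Lambda\big(tZ,(1-\delta)s\big)-C_\delta(1+|v|^q)\le-\log f_\eps(v\mid\sqrt\gamma Z)\le\Lambda\big(tZ,(1+\delta)s\big)+C_\delta(1+|v|^q).
\]
By concavity, $\Lambda(z,(1-\delta)s)\ge(1-\delta)\Lambda(z,s)$ and $\Lambda(z,(1+\delta)s)\le(1+\delta)\Lambda(z,s)$. So \eqref{eq:chain} and \eqref{eq:entropy} yield
\[
(1-\delta)F(t,s)-C_{\delta,\gamma}\le K_\eps(\gamma)\le(1+\delta)F(t,s)+C_{\delta,\gamma}.
\]
These bounds also hold if $k(t)=\infty$. Since $F(t,s)\ge k(t)\to\infty$, part 1 follows.

\medskip\noindent
\textbf{Part 2.} The normalising constants $c_\eps$ are not assumed to be regularly varying, so we average over scales. Normalise $D=d^2$ by $D(1/2)=1$. Then $D$ is measurable and $K_\eps(\gamma)\sim K_\eps(1/2)D(\gamma)$.

Put $\beta=q/2$ and $\ell(y)=\log K_{e^{-y}}(1/2)$. The function $\ell$ is finite for large $y$ and tends to infinity. For fixed $x<0$, apply part 1 with $\gamma=e^x$ and $\eps=e^{x-y}$:
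\begin{equation}\label{eq:scale}
\log F\big(e^{y/2},e^{\beta(x-y)}\big)=\ell(y-x)+\log D(e^x)+o(1),\qquad y\to\infty .
\end{equation}
In particular, there is $y_0$ such that $0<F(e^{y/2},s)<\infty$ for all $y\ge y_0$ and $s>0$. For $u>0$, define
\[
B_y(u)=\frac{F(e^{y/2},ue^{-\beta y})}{F(e^{y/2},e^{-\beta y})},\qquad
\bar B_N(u)=\exp\Big\{\frac1N\int_{y_0}^{y_0+N}\log B_y(u)\,dy\Big\}.
\]
Each $B_y$ is positive, nondecreasing and concave with $B_y(1)=1$, so $\min(u,1)\le B_y(u)\le\max(u,1)$. The geometric mean is monotone, homogeneous and superadditive, so $\bar B_N$ has the same properties. By Helly's selection theorem, there are integers $N_j\to\infty$ along which $\bar B_N$ converges pointwise to a positive, nondecreasing, concave function $B$.

Let $\varphi$ be measurable and bounded on some half-line $[y_1,\infty)$. Write $M\varphi=\lim_jN_j^{-1}\int_{y_1}^{y_1+N_j}\varphi$ when the limit exists. This mean does not depend on $y_1$, is invariant under translations, and vanishes if $\varphi\to0$.

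Subtracting \eqref{eq:scale} at two points $x,x'<0$ gives
\[
\ell(y-x')-\ell(y-x)=\log\frac{D(e^x)}{B_y(e^{\beta x})}-\log\frac{D(e^{x'})}{B_y(e^{\beta x'})}+o(1).
\]
So the left side is bounded for large $y$. With $\chi(x)=\log D(e^x)-\log B(e^{\beta x})$, taking means gives
\[
\chi(x)-\chi(x')=M\big[\ell(\cdot+x-x')-\ell(\cdot)\big].
\]
The increments of $\chi$ thus depend only on $x-x'$. They define a measurable additive function, which must be linear. Hence $\chi(x)=\rho x+\text{const}$, which is \eqref{eq:class}.

It remains to check the sign of $\rho$. For large $y_1$, telescoping gives
\[
\rho=M[\ell(\cdot+1)-\ell(\cdot)]=\lim_j\int_{y_1}^{y_1+1}\frac{\ell(y+N_j)-\ell(y)}{N_j}\,dy .
\]
The integrand is uniformly bounded, since the unit increments of $\ell$ are. Its lower limit is nonnegative, since $\ell\to\infty$. By Fatou's lemma, $\rho\ge0$.

\medskip\noindent
\textbf{Part 3.} The supporting lines of a positive, nondecreasing, concave function on $(0,1)$ have nonnegative slopes and intercepts. By approximation, it therefore suffices to treat $\rho>0$ and
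\[
B(u)=\min_{1\le j\le L}(a_j+b_ju),\qquad a_j>0,\quad b_j\ge0 .
\]
We use this formula for all $u\ge0$.

Choose $v_0\in V$ with $H_X(-v_0)=1$, and a unit vector $z_0\in V^\perp$. For $\delta>0$, let $(\zeta,J)\in\R\times\{1,\dots,L\}$ have density proportional to
\[
\big(\delta^2+1_{[1,1+\delta]}(z)\big)\exp(-a_j|z|^{2\rho}).
\]
Set $Y=(b_J|\zeta|^{q+2\rho})^{1/q}v_0+\zeta z_0$, which has finite moments of all orders. For fixed $\delta$, uniformly in $z$ and $s$,
\[
-\log f_\zeta(z)+\Lambda(zz_0,s)=-\log\sum_j\exp\big(-a_j|z|^{2\rho}-sb_j|z|^{q+2\rho}\big)+O(1)=|z|^{2\rho}B(s|z|^q)+O(1).
\]
Since $k(t)=\E\log f_\zeta(\zeta)-\log t-\E\log f_\zeta(t\zeta)$ and $\eps^{q/2}t^q=\gamma^{q/2}$, we obtain
\[
F(t,\eps^{q/2})=t^{2\rho}\,\E\big[|\zeta|^{2\rho}B(\gamma^{q/2}|\zeta|^q)\big]+O(\log t).
\]
By part 1, the distance exists and $d(\gamma)^2=\gamma^\rho\,\E[|\zeta|^{2\rho}B(\gamma^{q/2}|\zeta|^q)]$. As $\delta\to0$, $\zeta\to1$ in distribution with bounded moments of every order. So this expression tends to $\gamma^\rho B(\gamma^{q/2})$. \qed

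\subsection{Proof of Result \ref{res2}, part 2}\label{app:2b}

Diagonalise the covariance matrices of $X$ and $G$ simultaneously on $V+W$. We may then assume that $X\sim N(0,I_r)$, $U=\sqrt S\,G_1$ and $Z=\sqrt S\,G_2$. Here $G_1\sim N(0,\Gamma)$ and $G_2\sim N(0,I_m)$ are independent, and $\Gamma$ has rank $w-m$. In \eqref{eq:F} we have $H_X(u)=|u|^2/2$, so
\begin{equation}\label{eq:mix}
f_Z(z)e^{-\Lambda(z,s)}=\E\big[(2\pi S)^{-m/2}\det(I+sS\Gamma)^{-1/2}e^{-|z|^2/(2S)}\big].
\end{equation}
It follows that $|F(t,s)-F(t,s')|\le\frac r2|\log(s/s')|$.

Put $\tilde k(t)=F(t,t^{-2})$. By Result~\ref{res3}, part 1, $K_\eps(\gamma)\sim F(t,\eps)=\tilde k(t)+O(1)$, and $\tilde k\ge k\to\infty$. As in Appendix \ref{app:1}, the distance exists if and only if $\tilde k$ is regularly varying, and it then equals $\gamma^{p/4}$, where $p$ is the index of $\tilde k$. It remains to decide when $p=2$.

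Let $e^{-\bar\Psi(|z|^2)}$ denote \eqref{eq:mix} at $s=1$. Choose $s_0>0$ with $\PP(S>2s_0)>0$, and let $x\ge1$. On $\{S\ge s_0\}$, the integrands defining $\bar\Psi(x)$ and $\Psi(x)$ agree up to bounded factors. In either expectation, the event $\{S<s_0\}$ contributes at most $Ce^{-x/(3s_0)}$, while $\{S>2s_0\}$ contributes at least $ce^{-x/(4s_0)}$. Hence $\bar\Psi-\Psi$ is bounded on $[1,\infty)$. For $x<1$, we have $\frac m2\log x-C\le\bar\Psi(x)\le\bar\Psi(1)$.

The function $\Psi$ is increasing, concave and unbounded. So is $\Psi_0(x)=\Psi(x+1)-\Psi(1)$, which also satisfies $\Psi_0(0)=0$. By concavity, $\Psi_0-\Psi$ is bounded on $[1,\infty)$. Altogether,
\[
|\bar\Psi(x)-\Psi_0(x)|\le C\{1+\log^+(1/x)\}.
\]
Let $Q=|Z|^2$, so that $\E Q+\E|\log Q|<\infty$. Since $ce^{-C|z|^2}\le f_Z(z)\le C|z|^{-m}$, the variable $\log f_Z(Z)$ is integrable. We have $F(t,1)=\E\log f_Z(Z)-m\log t+\E\bar\Psi(t^2Q)$, and therefore
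\[
\tilde k(t)=A(t^2)+O(\log t),\qquad A(T)=\E\Psi_0(TQ).
\]
Thus $p=2$ if and only if $A(T)/T$ is slowly varying.

The function $L(x)=\Psi_0(x)/x$ is nonincreasing and asymptotic to $\Psi(x)/x$. Moreover,
\[
A(T)/T=\E[Q\,L(TQ)],\qquad Q\,L(TQ)\le\max(1,Q)\,L(T).
\]
If $L$ is slowly varying, dominated convergence gives $A(T)/T\sim L(T)\,\E Q$, which is slowly varying.

Conversely, suppose that $A(T)/T$ is slowly varying, and let $\lambda>1$. Since $L$ is nonincreasing,
\[
\frac{A(T)}T-\frac{A(2\lambda T)}{2\lambda T}\ge\E\big[Q;\tfrac12\le Q\le1\big]\,\{L(T)-L(\lambda T)\}\ge0 .
\]
The left side is $o(A(T)/T)=o(L(T))$, and the expectation is positive. So $L(\lambda T)/L(T)\to1$. \qed

\subsection{Proof of Result \ref{res4}}\label{app:4}

Part 1 is an application of Laplace's method, in the manner of the small-noise asymptotics of \citet{varadhan}. If $Y$ has density $e^{-g}$, then $\eta_\eps$ has density
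\[
f_\eps(y)=\eps^{-n/2}\,\E\exp\big\{-g\big((y-\sqrt{1-\eps}\,X)/\sqrt\eps\big)\big\}.
\]
For each $\delta\in(0,1)$, we have $|\eps^{p/2}g(y/\sqrt\eps)-H(y)|\le\delta H(y)+C_\delta\eps^{p/2}$. Put $h_{\mathcal S}(y)=\min_{x\in\mathcal S}H(y-x)$. We claim that $-\eps^{p/2}\log f_\eps(y)\to h_{\mathcal S}(y)$ for every $y$.

Bounding the expectation by a supremum over $\mathcal S$ gives
\[
-\eps^{p/2}\log f_\eps(y)\ge(1-\delta)\min_{x\in\mathcal S}H(y-\sqrt{1-\eps}\,x)-o(1).
\]
This minimum tends to $h_{\mathcal S}(y)$, because $H$ is continuous and coercive. For the opposite bound, restrict the expectation to a small ball around a point of $\mathcal S$ where $h_{\mathcal S}(y)$ is attained. The ball has positive probability, so the upper limit is at most $(1+\delta)\{h_{\mathcal S}(y)+\delta\}$. This proves the claim.

Since $e^{-g}$ is bounded, and by Jensen's inequality,
\[
-C\le-\eps^{p/2}\log f_\eps(y)\le C(1+|y|^p+\E|X|^p).
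\]
The vector $\eta_\gamma$ has a bounded density and a finite $p$th moment, so $\E\log f_\gamma(\eta_\gamma)$ is finite. Dominated convergence in $K_\eps(\gamma)=\E\log f_\gamma(\eta_\gamma)-\E\log f_\eps(\eta_\gamma)$ now gives \eqref{eq:transport}. The limit is positive, because $f_\gamma>0$ everywhere and $\mathcal S$ is a proper closed set.

For part 2, put $h_V(y)=\min_{v\in V}H(y-v)$ and $c_0=\E h_V(Y)>0$. We have $h_{\mathcal S}\ge h_V$ and $h_V(\eta_\gamma)=\gamma^{p/2}h_V(Y)$. So $d(\gamma)^2\ge c_0\gamma^{p/2}$, with equality if $\mathcal S=V$. If $\mathcal S\ne V$, then $h_{\mathcal S}>h_V$ near any point of $V\setminus\mathcal S$, and the inequality is strict for every $\gamma$.

Almost surely, $X$ is a Lebesgue density point of $\mathcal S$ in $V$. At such a point, for every $v\in V$, the distance from $\sqrt{1-\gamma}X+\sqrt\gamma\,v$ to $\mathcal S$ is $o(\sqrt\gamma)$ as $\gamma\to0$. Taking for $v$ a minimiser of $H(Y-v)$ shows that $\gamma^{-p/2}h_{\mathcal S}(\eta_\gamma)\to h_V(Y)$ almost surely. Also,
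\[
\gamma^{-p/2}h_{\mathcal S}(\eta_\gamma)\le\gamma^{-p/2}H(\eta_\gamma-X)\le C(|X|+|Y|)^p .
\]
Hence $d(\gamma)^2/\gamma^{p/2}\to c_0$. If $d^2$ is a multiple of a power of $\gamma$, it must then equal $c_0\gamma^{p/2}$, which forces $\mathcal S=V$. \qed

\subsection{Proof of Result \ref{res5}}\label{app:5}

As in \citet{fuglstad}, we diagonalise the two covariance matrices simultaneously. In a suitable basis of $V+W$, they are $\mathrm{diag}(1-b_i)$ and $\mathrm{diag}(b_i)$ with $0\le b_i\le1$. Exactly $m$ of the $b_i$ equal $1$, and some $b_i$ equals $0$ if and only if $V\not\subseteq W$. With $h(x)=x-1-\log x$, the formula for the KLD between Gaussian laws gives
\[
d_\eps(\gamma)^2=\eps\,h(\gamma/\eps)+\frac\eps m\sum_{i:\,b_i<1}h(x_i),\qquad
x_i=\frac{(1-\gamma)(1-b_i)+\gamma b_i}{(1-\eps)(1-b_i)+\eps b_i}.
\]
Each $x_i$ is affine in $\gamma$ and equals $1$ at $\gamma=\eps$. So every term is nondecreasing on $[\eps,1)$, and the first is strictly increasing. Also, $d_\eps(\gamma)\to\sqrt\gamma$ for each $\gamma\in(0,1)$.

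Let $\eps<\gamma\le1-\eps$. For $b_i<1$, we have $|x_i-1|\le C(\gamma-\eps)$ and $x_i\ge c\eps$. We use the elementary bounds
\[
h(x)\le(x-1)^2/x,\qquad h(x)\le C(x-1)^2\{1+\log^+(1/x)\},
\]
the first for the leading term and the second for the others. With $\Delta=C\eps\log(1/\eps)$, they give
\[
d_\eps(\gamma)^2\le(1+\Delta)\frac{(\gamma-\eps)^2}\gamma\le(1+\Delta)\gamma .
\]
The derivative of $d_\eps^2$ is at least that of its leading term, which is $(\gamma-\eps)/\gamma$. Hence
\[
d_\eps'(\gamma)\ge\frac{\gamma-\eps}{2\gamma\,d_\eps(\gamma)}\ge\frac1{2\sqrt{(1+\Delta)\gamma}} .
\]
Let $\Pi_\eps^*$ be $\Pi_\eps$ conditioned on $\gamma\le1-\eps$. On $(\eps,1-\eps)$, its density satisfies
\[
\pi_\eps^*(\gamma)=\frac{\theta\,d_\eps'(\gamma)\,e^{-\theta d_\eps(\gamma)}}{1-e^{-\theta d_\eps(1-\eps)}}\ge\{1-O(\Delta)\}\,\pi(\gamma),
\]
uniformly in $\gamma$. The total variation distance between $\Pi_\eps^*$ and $\Pi$ is therefore
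\[
\int(\pi-\pi_\eps^*)_+=\Pi\{(0,\eps)\}+\Pi\{(1-\eps,1)\}+O(\Delta)=\frac{\theta\sqrt\eps}{1-e^{-\theta}}+O(\Delta).
\]

If $V\subseteq W$, all $b_i$ are positive and the $x_i$ stay away from $0$. Then $d_\eps(1)\to1$, and $d_\eps'$ is bounded near $\gamma=1$ uniformly in $\eps$. So $\Pi_\eps(\gamma>1-\eps)=O(\eps)$, and part 1 follows.

If $V\not\subseteq W$, some $x_i$ tends to $0$ as $\gamma\to1$, so $d_\eps$ is unbounded and no truncation occurs. For each $u\in(0,1)$,
\[
\Pi_\eps(\gamma\le u)=1-e^{-\theta d_\eps(u)}\longrightarrow1-e^{-\theta\sqrt u},
\]
which is the stated weak limit. If the rate varies with $\eps$, pass to a subsequence along which $\theta_\eps\to\theta'\in[0,\infty]$. The limit law is $\delta_0$ if $\theta'=\infty$, and otherwise it has an atom of mass $e^{-\theta'}$ at $1$. In neither case is it $\Pi$. \qed

\begin{thebibliography}{99}

\bibitem[Besag et al.(1991)]{bym}
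Besag, J., York, J. and Molli\'e, A. (1991). Bayesian image restoration, with two applications in spatial statistics. \emph{Annals of the Institute of Statistical Mathematics}, 43, 1--20.

\bibitem[Bingham et al.(1987)]{bgt}
Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem[Bolin et al.(2023)]{bolin}
Bolin, D., Simas, A. B. and Xiong, Z. (2023). Wasserstein complexity penalization priors: a new class of penalizing complexity priors. arXiv:2312.04481.

\bibitem[Cabral et al.(2022)]{cabral}
Cabral, R., Bolin, D. and Rue, H. (2022). Controlling the flexibility of non-Gaussian processes through shrinkage priors. arXiv:2203.05510.

\bibitem[Dupuis and Ellis(1997)]{dupuis}
Dupuis, P. and Ellis, R. S. (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley.

\bibitem[Ferrari et al.(2026)]{ferrari}
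Ferrari, L., Ventrucci, M. and Laini, A. (2026). Bayesian species distribution models using hierarchical decomposition priors. arXiv:2603.09428.

\bibitem[Franco-Villoria et al.(2021)]{fvr}
Franco-Villoria, M., Ventrucci, M. and Rue, H. (2021). Variance partitioning in spatio-temporal disease mapping models. arXiv:2109.13374.

\bibitem[Fuglstad et al.(2020)]{fuglstad}
Fuglstad, G.-A., Hem, I. G., Knight, A., Rue, H. and Riebler, A. (2020). Intuitive joint priors for variance parameters. \emph{Bayesian Analysis}, 15, 1109--1137.

\bibitem[Knorr-Held(2000)]{held}
Knorr-Held, L. (2000). Bayesian modelling of inseparable space-time variation in disease risk. \emph{Statistics in Medicine}, 19, 2555--2567.

\bibitem[Michal et al.(2021)]{michal}
Michal, V. et al. (2021). A Bayesian hierarchical model for disease mapping that accounts for scaling and heavy-tailed latent effects. arXiv:2109.10330.

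\bibitem[Simpson et al.(2017)]{simpson}
Simpson, D., Rue, H., Riebler, A., Martins, T. G. and S{\o}rbye, S. H. (2017). Penalising model component complexity: a principled, practical approach to constructing priors. \emph{Statistical Science}, 32, 1--28.

\bibitem[Varadhan(1967)]{varadhan}
Varadhan, S. R. S. (1967). On the behavior of the fundamental solution of the heat equation with variable coefficients. \emph{Communications on Pure and Applied Mathematics}, 20, 431--455.

\end{thebibliography}

\end{document}
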